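\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
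\DeclareMathOperator{\id}{id}

\title[Alexander modules and Kummer local systems]{Alexander modules, coordinate slices and Kummer local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elduque, Herrad\'on Cueto, Maxim and Wang constructed mixed Hodge structures on the maximal Artinian submodules of the cohomological Alexander modules of a variety mapping to a torus, and embedded them in the cohomology of a general fiber. We give a short proof of their theorem whose only Hodge-theoretic input is Deligne's theory for pairs of varieties. It uses no perverse sheaves, mixed Hodge modules or structure theory of variations. We also compute the dependence on the base point, and show that the resulting isomorphisms cannot in general be taken rational.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}
This note gives an elementary proof of the main theorem of \cite{EHMW}.

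Let $T=(\C^*)^n$, with universal covering $\e\colon\C^n\to T$ given by $\exp(2\pi\sqrt{-1}\,\cdot)$ in each coordinate. Let $A=\Q[\pi_1(T)]=\Q[t_1^{\pm1},\dots,t_n^{\pm1}]$ and $\sL_T=\e_!\Q$. The stalk of $\sL_T$ at $x$ has a basis of symbols $[y]$ with $\e(y)=x$, and $A$ acts by $t^\nu[y]=[y+\nu]$ for $\nu\in\Z^n$. We write $\sL$ for $\sL_T$ and for its pullbacks.

Fix an integer $i$ and an algebraic map $f=(f_1,\dots,f_n)\colon X\to T$ from a complex algebraic variety, possibly singular or reducible. The \emph{cohomological Alexander module} $H^i(X,\sL)$ is finitely generated over $A$. We study its maximal Artinian submodule
\[
M=S_0H^i(X,\sL),
\]
that is, its largest submodule of finite dimension over $\Q$. Put $X_x=f^{-1}(x)$. A point $x$ is \emph{general} for $f$ if $f$ is a topologically locally trivial fibration, possibly with empty fibers, over a Zariski open neighborhood of $x$.

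\subsection{Statement of results}
Mixed Hodge structures (MHS) are rational. A \emph{filtered isomorphism} between two MHS is an isomorphism of their complexifications which matches the weight filtrations $W$ and the Hodge filtrations $F$, and is defined over $\Q$ on $\Gr^W$.

\begin{theorem}[cf.\ {\cite[Theorem 1.3]{EHMW}}]\label{thm:main}
Each base point $z\in\C^n$ determines a natural MHS $M_z=(M,W,F_z)$, and the following hold.
\begin{enumerate}
\item If $b=\e(z)$ is general, there is a natural injective morphism of MHS
\[
\iota_z\colon M_z\to H^{i-n}(X_b,\Q).
\]
\item For every $z$ and every general $x\in T$, there is a filtered isomorphism from $M_z$ onto a sub-MHS of $H^{i-n}(X_x,\Q)$.
\item An algebraic map $X\to X'$ over $T$ induces a morphism of MHS $S_0H^i(X',\sL)\to S_0H^i(X,\sL)$.
\item The group $\pi_1(T)$ acts quasi-unipotently on $M$. If $\sigma\in\pi_1(T)$ and $\sigma^r$ acts unipotently, then $\log\sigma^r\colon M_z\to M_z(-1)$ is a morphism of MHS.
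\item Put $N_j=\frac1m\log t_j^m$, where $m\ge1$ is such that all $t_j^m$ are unipotent on $M$. Then $W$ does not depend on $z$, and
\begin{equation}\label{eq:orbit}
F_{z+w}=e^{w\cdot N}F_z,\qquad\text{where } w\cdot N=w_1N_1+\dots+w_nN_n.
\end{equation}
Thus $M_z$ is independent of $z$ if the action is semisimple. In all cases $e^{w\cdot N}$ is a filtered isomorphism from $M_z$ to $M_{z+w}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:meaning}
Parts (2) and (5) are stated in \cite{EHMW} with the words ``non-canonically isomorphic''. The argument given there, through \cite[Remark 2.2]{EHMW}, produces complex linear isomorphisms matching $W$ and $F$, and Theorem~\ref{thm:main} contains that conclusion. If the words are read as asserting isomorphisms of rational, or even real, MHS, then both assertions are false. Section~\ref{sec:example} gives a counterexample.
\end{remark}

Besides standard algebraic topology and commutative algebra, we use three classical theorems about arbitrary complex varieties.
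\begin{enumerate}[label=(\Alph*)]
\item The rational cohomology of a pair $(Y,Z)$, with $Z$ a closed subvariety of $Y$, carries a functorial MHS. It is compatible with the exact sequences of pairs and triples, and with K\"unneth maps and cup products \cite[\S\S8.2--8.3]{De3}, \cite[Chapter 5]{PS}.
\item An algebraic map to an irreducible variety is a topologically locally trivial fibration over a dense Zariski open set \cite[Corollaire 5.1]{Ve}.
\item (Monodromy theorem.) For an algebraic map $Y\to\C^*$, a small circle around $0$ acts quasi-unipotently on the rational cohomology of the fiber. See \cite{Ka}, \cite{NP}, or \cite[\S6.3]{Be} for the $\ell$-adic form.
\end{enumerate}

\subsection{Sketch of the construction}
We pass from $X$ to a fiber by fixing $f_1,\dots,f_n$ one at a time. At the $j$-th step, excision shows that the relative cohomology has no torsion in the variable $t_j$. The snake lemma then moves $M$ injectively to the next slice, one degree lower. After $n$ steps, a residue gives $\iota_z$.

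Quasi-unipotence now follows from (C), so $M$ embeds in a completion of $H^i(X,\sL)$ at roots of unity. The truncations of $\sL$ which compute this completion are built from the cohomology of $\C^*$ relative to two points. Hence (A) puts a MHS on everything involved in the slicing, and each step respects these structures up to a Tate twist.

\subsection{Comparison with earlier work}
The only earlier proof of the theorem that we know is that of \cite{EHMW}. It uses the $t$-exactness of the Mellin transformation \cite{GL} and local duality to identify $M$ with a stalk of the maximal smooth subobject of a perverse sheaf. It then lifts this subobject to a mixed Hodge module \cite{Sa} and applies the theory of Hain and Zucker \cite{HZ}. We need none of these steps. That method also allows coefficients in a mixed Hodge module \cite[Theorem 1.11]{EHMW}, a variant which we do not treat.

Several of our ingredients are known. Lemma~\ref{lem:slice} adapts the Seifert surface argument of knot theory (compare \cite{Mi}). For $n=1$ and $X$ smooth, an embedding of $M$ in the cohomology of a fiber appears in \cite{EGHMW}. Hodge structures on completed or truncated Alexander modules were constructed in \cite{Ha,EGHMW,EH1}; the last two papers assume that $X$ is smooth and use deformed mixed Hodge complexes. For $n=1$ and $X$ smooth, \cite{EH2} uses residues to show that the torsion is a sub-MHS of suitable truncations, which is close to our definition of $M_z$. The description of truncations of $\sL$ by symmetric powers of the Kummer local system is standard in the theory of polylogarithms \cite{BD}, \cite[\S2.1]{DF}. The use of the Leray spectral sequence to obtain MHS with geometric coefficients is developed in \cite{Ar}, and our passage from one fiber to another is modeled on \cite[\S4.1]{De2}. What we add is the iterated slicing, and the observation that it reduces the theorem to (A), (B) and (C).

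\subsection{Structure of the paper}
Section~\ref{sec:slices} is topological: it constructs $\iota_z$ and proves quasi-unipotence. Section~\ref{sec:kummer} is independent of it and constructs the Hodge structures. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and justify Remark~\ref{rem:meaning} in Section~\ref{sec:example}.

\section{Coordinate slices}\label{sec:slices}

\begin{lemma}\label{lem:slice}
Let $g\colon Y\to\C^*$ be an algebraic map, and let $Z$ be its fiber over a general point $c$. Let $\sE=\sW\otimes_\Q g^*\sL_{\C^*}$, where $\sW$ is a $\Q$-local system of any rank on $Y$. Then for every $d$ the sequence
\[
0\to H^{d-1}(Z,\sE)\xrightarrow{\ \delta\ }H^d(Y,Z;\sE)\to H^d(Y,\sE)\to0
\]
is exact, and its middle term has no $\Q[t^{\pm1}]$-torsion.
\end{lemma}

\begin{proof}
Let $B\subset\C^*$ be the cofinite set of general points. A loop in $B$ of winding number one acts on
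\[
H^*(Z,\sE)=H^*(Z,\sW)\otimes\Q[t^{\pm1}]
\]
by $h\otimes t$, with $h$ invertible. This operator raises the top degree in $t$, so it fixes no nonzero vector. It does fix the classes restricted from $Y$. Hence restriction to $Z$ is zero, which proves exactness.

Choose a simple arc $\rho\subset B$ running from $0$ to $\infty$ through $c$, and a contractible open neighborhood $\Omega\subset B$ of $\rho$. The inclusion $Z\subset g^{-1}(\Omega)$ is a homotopy equivalence, so by excision
\[
H^d(Y,Z;\sE)=H^d\big(g^{-1}(\C^*\setminus\rho),\,g^{-1}(\Omega\setminus\rho);\,\sE\big).
\]
On the simply connected set $\C^*\setminus\rho$, the local system $\sL_{\C^*}$ is constant. Multiplication by a nonzero polynomial therefore has a $\Q$-linear left inverse there, and so is injective on the right-hand side.
\end{proof}

Let $U\subset T$ be the set of general points of $f$, and let $\sH$ be the local system on $U$ with stalks $H^{i-n}(X_x,\Q)$. Let $U'\subset U$ consist of those $x$ such that $(x_1,\dots,x_j)$ is general for $(f_1,\dots,f_j)$ for every $j$. Both sets are Zariski open and dense by (B). For $x\in U'$, consider the slices
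\[
X=Y_0\supset Y_1\supset\dots\supset Y_n=X_x,\qquad Y_j=\{f_1=x_1,\dots,f_j=x_j\}.
\]
Then $x_j$ is general for $f_j\colon Y_{j-1}\to\C^*$.

Choose nonzero polynomials $P_j\in\Q[t_j]$ annihilating $M$, and put $I_j=(P_1,\dots,P_j)$ and $I=I_n$. For an $A$-module $H$, we abbreviate $H/I_jH$ to $H/I_j$. We have $\sL=\bigotimes_jf_j^*\sL_{\C^*}$, and the first $j$ factors are constant on $Y_j$. So on $Y_j$ and its subspaces, reduction modulo $I_j$ or $I_{j-1}$ commutes with cohomology. Lemma~\ref{lem:slice}, applied to $\sE=\sL/I_{j-1}$, gives an exact sequence
\begin{equation}\label{eq:ses}
0\to \frac{H^{i-j}(Y_j,\sL)}{I_{j-1}}\xrightarrow{\ \delta\ }\frac{H^{i-j+1}(Y_{j-1},Y_j;\sL)}{I_{j-1}}\to\frac{H^{i-j+1}(Y_{j-1},\sL)}{I_{j-1}}\to0,
\end{equation}
with $P_j$ injective on the middle term. The snake lemma for multiplication by $P_j$ yields an $A$-linear injection
\[
\partial_j\colon\ker\big(P_j\text{ on }H^{i-j+1}(Y_{j-1},\sL)/I_{j-1}\big)\hookrightarrow H^{i-j}(Y_j,\sL)/I_j,\qquad\alpha\mapsto\delta^{-1}(P_j\tilde\alpha),
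\]
where $\tilde\alpha$ is a lift of $\alpha$. Since every $P_j$ kills $M$, these maps compose to an $A$-linear injection
\[
\Delta_x=\partial_n\cdots\partial_1\colon M\hookrightarrow H^{i-n}(X_x,\sL/I)=(\sH\otimes\sL/I)_x.
\]

The map $\Delta_x$ is locally constant in $x$. Indeed, if $x$ lies in a polydisc $D_1\times\dots\times D_n\subset U'$, then the inclusion of $Y_j$ in $\{f_1\in D_1,\dots,f_j\in D_j\}$ is a homotopy equivalence. So the construction can be carried out with these larger sets, which do not depend on $x$. As $\pi_1(U')\to\pi_1(U)$ is onto, $\Delta_x$ extends uniquely to a locally constant family of injections for $x\in U$.

It remains to remove the factor $\sL/I$. For $\e(z)=x$, define $\lambda_z\colon(\sL/I)_x\to\Q$ by
\[
\lambda_z\big(a[z]\big)=\sum\Res\frac{a}{P_1\cdots P_n}\,\frac{dt_1}{t_1}\cdots\frac{dt_n}{t_n}\qquad(a\in A),
\]
where in each variable we sum over the poles in $\C^*$. The pairing $(a,a')\mapsto\lambda_z(aa'[z])$ on $A/I$ is nondegenerate. To see this, note that it is a tensor product of one-variable pairings, and that a rational function with a pole in $\C^*$ has a $\C[t]$-multiple with exactly one pole there, a simple one. Put
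\[
\iota_z=(\id\otimes\lambda_z)\circ\Delta_{\e(z)}\colon M\to\sH_{\e(z)},\qquad z\in\e^{-1}(U).
\]

\begin{prop}\label{prop:iota}
The maps $\iota_z$ are injective, independent of the $P_j$, and natural in $X$. They are locally constant in $z$ and satisfy $\iota_{z+\nu}=\iota_z\circ t^{-\nu}$ for $\nu\in\Z^n$.
\end{prop}

\begin{proof}
The last sentence holds because $[z]$ is a flat section of $\e^*\sL$ and $[z+\nu]=t^\nu[z]$. Suppose that $\iota_z(\alpha)=0$. The set $\e^{-1}(U)$ is connected, being the complement of a proper analytic subset of $\C^n$. Hence $\iota_z(t^{-\nu}\alpha)=\iota_{z+\nu}(\alpha)=0$ for all $\nu$. Nondegeneracy gives $\Delta_{\e(z)}(\alpha)=0$, so $\alpha=0$.

Replacing $P_j$ by a multiple $QP_j$ multiplies both $\Delta_x$ and the denominator in $\lambda_z$ by $Q$, and leaves $\iota_z$ unchanged. Given a map of varieties over $T$, we may therefore use the same $P_j$ and the same $x$ for both. Naturality follows from that of \eqref{eq:ses}, and extends by local constancy to all points general for both.
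\end{proof}

\begin{cor}\label{cor:qu}
Each $t_j$ is quasi-unipotent on $M$.
\end{cor}

\begin{proof}
Varying the $j$-th coordinate of a point of $U$ gives a copy of $\C^*$ with all but finitely many points in $U$. Let $h$ be the monodromy of $\sH$ along a small circle around $0$ in this curve, based at a point $\e(z)$. Proposition~\ref{prop:iota} gives $h\circ\iota_z=\iota_z\circ t_j^{-1}$ with $\iota_z$ injective, and $h$ is quasi-unipotent by (C).
\end{proof}

\section{Kummer local systems}\label{sec:kummer}

We let Tate twists keep the underlying rational vector space, and say that a linear map $V\to V'$ has \emph{type} $p$ if it is a morphism of MHS $V\to V'(p)$. We will use strictness in this form: if $\psi$ is an injective morphism of MHS and $\psi\circ\varphi$ is a morphism, then so is $\varphi$.

For $c\in\C^*$ and $1\le j\le n$, consider the algebraic family of pairs
\begin{equation}\label{eq:family}
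\big(\C^*\times\C,\ \{(c,0),(x_j,1)\}\big),\qquad x\in T.
\end{equation}
The factor $\C$ keeps the two points apart, so the family is topologically locally trivial. The cohomology of the fibers is concentrated in degree one, and forms the \emph{Kummer local system} $\sK_{j,c}$. It is an extension of the constant system $\Q(-1)$ by $\Q$.

Call a local system \emph{elementary} if it is given as $\sV=\sK_1\otimes\dots\otimes\sK_r\otimes V$, with Kummer systems $\sK_1,\dots,\sK_r$ and a constant MHS $V$. Let $(E,D)$ be the fiber product over $T$ of the $r$ corresponding pairs; thus $D$ is the locus where at least one component is a marked point. For any pair of varieties $(Y,Z)$ over $T$, the Leray spectral sequence has a single nonzero row and gives
\[
H^d(Y,Z;\sV)=H^{d+r}\big(Y\times_TE,\ (Z\times_TE)\cup(Y\times_TD);\ \Q\big)\otimes V.
\]
We use this to put a MHS on the left-hand side. By (A), pullbacks, connecting maps, cup products and permutations of tensor factors are morphisms of MHS. If $Y$ lies over a single point $x$, then $H^d(Y,\sV)=H^d(Y,\Q)\otimes\sV_x$ as MHS.

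\begin{lemma}\label{lem:coeff}
Let $\varphi\colon\sV\to\sW$ be a map of elementary local systems which is a morphism of MHS on each stalk. Then $H^d(Y,Z;\sV)\to H^d(Y,Z;\sW)$ is a morphism of MHS.
\end{lemma}

\begin{proof}
Call $\varphi$ \emph{good} if the conclusion holds for $\varphi\otimes\id_\sU$ for all elementary $\sU$. Good maps are closed under linear combinations and composition.

If $\sV=\Q$, then $\varphi$ acts by cup product with a class in $H^0(T,\sW)$. This class lies in $W_0\cap F^0$, by strictness of the injection $H^0(T,\sW)\to\sW_x$. So $\varphi$ is good. Twisting gives the same for $\sV=\Q(-1)$.

For a Kummer system $\sK$ we have $\bigwedge^2\sK=\Q(-1)$, so the good map $\id-\mathrm{swap}$ factors as
\[
\sK\otimes\sK\xrightarrow{\ \det\ }\Q(-1)\xrightarrow{\ s\ }\sK\otimes\sK.
\]
We have just seen that $s$ is good, and $s\otimes\id_\sU$ is injective on cohomology because $\det\circ s=2$. By strictness, the perfect pairing $\det$ is good. Thus the dual of any elementary $\sV$ is elementary, with a good evaluation map.

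Finally, view an arbitrary $\varphi$ as a map $\Q\to\sV^\vee\otimes\sW$. Then $\varphi$ is the composite of the good maps $\sV\to\sV\otimes\sV^\vee\otimes\sW\to\sW$.
\end{proof}

Applying the lemma to idempotents, we see that the MHS above, their properties and the lemma itself pass to direct summands such as symmetric powers.

Now fix $m\ge1$. For $l\ge1$ put $J_l=\big((t_1^m-1)^l,\dots,(t_n^m-1)^l\big)$ and $N_j=\frac1m\log t_j^m\in A/J_l$. Let $G=(\Z/m)^n$, written multiplicatively with generators $g_j$. The substitution $t_j=g_je^{N_j}$ gives an isomorphism
\begin{equation}\label{eq:ring}
A/J_l=\Q[G][N_1,\dots,N_n]/(N_1^l,\dots,N_n^l),
\end{equation}
since it is onto and both sides have dimension $(ml)^n$.

\begin{prop}\label{prop:log}
Each $z\in\C^n$ determines a MHS $(W,F_z)$ on every group $H^d(Y,Z;\sL/J_l)$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Pullbacks, connecting maps and the reductions from $l+1$ to $l$ are morphisms.
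\item Each $N_j$ has type $-1$, the filtration $W$ is independent of $z$, and $F_{z+w}=e^{w\cdot N}F_z$.
\item If $Y$ lies over $\e(z)$, the generator $[z]$ identifies $H^d(Y,\sL/J_l)$ with the MHS $H^d(Y,\Q)\otimes A/J_l$, where each basis monomial $gN^\nu$ of \eqref{eq:ring} spans a copy of $\Q(|\nu|)$.
\end{enumerate}
\end{prop}

\begin{proof}
First let $m=1$, and put $\Lambda=\sL/J_l$. The vector
\[
\eps_z=e^{(z-y)\cdot N}[y]\in\Lambda_x\otimes\C
\]
does not depend on $y\in\e^{-1}(x)$. Let $\Lambda^z$ denote $\Lambda$ with the following filtrations on its stalks:
\[
W_{-2p}=W_{-2p+1}=\langle N^\nu\eps_z:|\nu|\ge p\rangle,\qquad F^{-p}=\langle N^\nu\eps_z:|\nu|\le p\rangle.
\]
We claim that, compatibly with these filtrations,
\begin{equation}\label{eq:sym}
\Lambda^z\cong\bigotimes_{j=1}^n\Sym^{l-1}\sK_{j,\e(z_j)}^\vee.
\end{equation}
If $n=1$ and $l=2$, send $[y]$ to the relative homology class of the path $\tau\mapsto(\e(z+\tau(y-z)),\tau)$, $0\le\tau\le1$. Then $N[y]=[y+1]-[y]$ goes to the generator of $W_{-2}=H_1(\C^*)$. The form $dv/(2\pi\sqrt{-1}\,v)$ on $\C^*$ spans $F^1\sK_x$, and has periods $y-z$ on $[y]$ and $1$ on $N[y]$. So its annihilator $F^0\sK_x^\vee$ is spanned by $\eps_z$, as required. In general, send $[y]$ to $\bigotimes_j[y_j]^{l-1}$. In each variable this takes $N^p\eps_z$, for $p<l$, to a nonzero multiple of $(N\eps_z)^p\eps_z^{\,l-1-p}$, and takes $N^l\eps_z$ to zero. This proves \eqref{eq:sym}.

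We obtain a MHS $H_z$ on $H^d(Y,Z;\Lambda)$, satisfying (a) and (c); the reductions are morphisms by Lemma~\ref{lem:coeff}. For (b), let $R^w$ be the stalk of $\Lambda^w$ at $1\in T$, identified with $A/J_l$ by the generator $[0]$. Multiplication $R^w\otimes\Lambda^z\to\Lambda^{z+w}$ sends $N^\mu\eps_w\otimes N^\nu\eps_z$ to $N^{\mu+\nu}\eps_{z+w}$. By Lemma~\ref{lem:coeff}, the module action
\[
R^w\otimes H_z\to H_{z+w}
\]
is therefore a morphism of MHS. Since $1\in W_0R^w$ and $e^{w\cdot N}\in F^0R^w$, we get $W_pH_z\subset W_pH_{z+w}$ and $e^{w\cdot N}F^p_z\subset F^p_{z+w}$. Exchanging $z$ and $z+w$ gives equality. Taking $w=0$ and $N_j\in W_{-2}R^0\cap F^{-1}R^0$ shows that $N_j$ has type $-1$.

For general $m$, let $T'=\C^n/m\Z^n$, an algebraic covering of $T$ with group $G$. By \eqref{eq:ring}, $\sL/J_l$ is the tensor product of the above $\Lambda$ with the direct image of $\Q_{T'}$. Hence
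\[
H^d(Y,Z;\sL/J_l)=H^d(Y\times_TT',Z\times_TT';\Lambda),
\]
compatibly with the $N_j$, and the case $m=1$ applies.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

By Corollary~\ref{cor:qu}, we may take $P_j=(t_j^m-1)^k$ for suitable $m,k\ge1$, so that $I=J_k$. Let $\wh A=\varprojlim_lA/J_l$. This ring is flat over $A$, and in it $N_j^k=u_jP_j$ for a unit $u_j$.

A pair of varieties has the homotopy type of a finite CW pair, so its cohomology with coefficients in $\sL$ is computed by a finite complex of finitely generated free $A$-modules. Inverse limits of finite-dimensional vector spaces are exact. Together with flatness, this gives
\[
H^d(Y,Z;\sL)\otimes_A\wh A=\varprojlim_lH^d(Y,Z;\sL/J_l).
\]
Once $z$ is chosen, Proposition~\ref{prop:log} makes this a pro-MHS, that is, a pro-object of the category of MHS. Pro-MHS form an abelian category, on which passage to the underlying vector space is exact and faithful. A pro-MHS of finite dimension is a MHS.

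The submodule of $H^i(X,\sL)$ killed by $I$ is finitely generated over $A/I$, so it equals $M$. By flatness,
\begin{equation}\label{eq:def}
M=M\otimes_A\wh A=\bigcap_{j=1}^n\ker\big(N_j^k\text{ on }H^i(X,\sL)\otimes_A\wh A\big).
\end{equation}
As $N_j^k$ has type $-k$, this is a finite-dimensional subobject, hence a MHS. \emph{We define $M_z$ to be the Tate twist by $(n)$ of the MHS \eqref{eq:def}.} We show below that it does not depend on $m$.

\begin{proof}[Proof of properties (4) and (5)]
Quasi-unipotence is Corollary~\ref{cor:qu}. For large $l$, the module $M$ injects into $H^i(X,\sL/J_l)$, and $M_z(-n)$ is a sub-MHS of it for every $z$. So Proposition~\ref{prop:log}(b) holds on $M$. This proves \eqref{eq:orbit}, and also (4), since $\log\sigma^r=r\,\nu\cdot N$ for $\sigma=t^\nu$. The operator $e^{w\cdot N}$ preserves $W$ and is the identity on $\Gr^W$, so it is a filtered isomorphism. If the action is semisimple, all $N_j$ vanish on $M$.
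\end{proof}

\begin{proof}[Proof of property (1)]
By Proposition~\ref{prop:iota}, we need only show that $\iota_z$ is a morphism of MHS. All MHS in this proof are those attached to $z$, and $M$ carries the untwisted structure \eqref{eq:def}. Put $u=u_1\cdots u_n$.

Let $x\in U'$. After tensoring with $\wh A$, the sequence \eqref{eq:ses} is an exact sequence of pro-MHS, because $I_{j-1}\wh A=(N_1^k,\dots,N_{j-1}^k)$. Its snake map for $N_j^k$ has type $-k$, and is induced by $u_j\partial_j$. Hence
\[
u\Delta_x\colon M\to H^{i-n}(X_x,\sL/I)
\]
has type $-nk$.

The same holds at $b=\e(z)\in U$ even if $b\notin U'$. Let $C$ be the intersection of $U$ with the complex affine line through $b$ and $x$. It has the homotopy type of a connected graph, so the Leray spectral sequence gives a surjection
\[
H^{i-n}\big(f^{-1}(C),\sL/I\big)\twoheadrightarrow\Gamma:=H^0(C,\sH\otimes\sL/I).
\]
Its kernel is the kernel of restriction to any one fiber, which is a sub-MHS. Thus $\Gamma$ has a quotient MHS, for which evaluation at each point of $C$ is an injective morphism. The maps $u\Delta_x$ and $u\Delta_b$ are evaluations of a single map $M\to\Gamma$. By strictness at $x$, this map has type $-nk$, and therefore so does $u\Delta_b$.

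It remains to compute the residue. The poles lie at the points $\zeta$ with all $\zeta_j^m=1$. Near such a point $g_j=\zeta_j$ and $t_j=\zeta_je^{N_j}$, so for $a\in A/I$,
\[
\lambda_z\big(u^{-1}a[z]\big)=\sum_\zeta\Res_{N=0}\frac{a|_{g=\zeta}}{(N_1\cdots N_n)^k}\,dN_1\cdots dN_n.
\]
This is $m^n$ times the coefficient of the monomial $1\cdot(N_1\cdots N_n)^{k-1}$ of \eqref{eq:ring} in $a$. By Proposition~\ref{prop:log}(c), the map $(\id\otimes\lambda_z)\circ u^{-1}$ has type $n(k-1)$. Composing it with $u\Delta_b$ shows that $\iota_z$ has type $-n$. In other words, $\iota_z$ is a morphism on $M_z=M(n)$.
\end{proof}

\begin{proof}[Proof of properties (2) and (3)]
For (2), choose $y\in\e^{-1}(x)$ and use $\iota_y\circ e^{(y-z)\cdot N}$.

By (1) and strictness, $\iota_z$ determines $M_z$ when $\e(z)$ is general. Then (5) determines $M_z$ for every $z$. Since neither $\iota_z$ nor the action of $N_j$ on $M$ depends on $m$ or $k$, the same is true of $M_z$. In (3) we may therefore use the same $m$ and $k$ for both varieties, and Proposition~\ref{prop:log}(a) applies.
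\end{proof}

This proves Theorem~\ref{thm:main}. The next remark is not used elsewhere.

\begin{remark}
The construction does not depend on the coordinates of $T$, apart from the sign of $\iota_z$. Choose a coset $K$ of $(S^1)^n$ inside $U'$. Such cosets exist: take a nonzero Laurent polynomial vanishing on $T\setminus U'$, and radii for which one of its monomials dominates. Since $\e^{-1}(K)\cong\R^n$, integration gives
\[
H^i\big(f^{-1}(K),\sL\big)=H^n_c\big(\e^{-1}(K),\e^*\sH\big)\cong\sH_{\e(z)}\qquad\text{for }\e(z)\in K.
\]
Up to sign, $\iota_z$ is restriction to $f^{-1}(K)$ followed by this isomorphism. Indeed, the $\partial_j$ commute with restriction. Over the $j$-th circle of $K$, the sequence of Lemma~\ref{lem:slice} becomes a Wang sequence
\[
0\to V[t^{\pm1}]\xrightarrow{\,1-th\,}V[t^{\pm1}]\to V\to0,
\]
whose last map is integration in that direction and is the identity on $V$. There $\partial_j(v)/P_j=(1-th)^{-1}v$, and the residues of $(1-th)^{-1}v\,dt/t$ in $\C^*$ add up to $-v$.

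The identifications defining $\iota$ in \cite[\S5]{EHMW} also commute with restriction to $K$, and end with the same integration \cite[Lemma 3.4]{EHMW}. So $M_z$ agrees with the MHS of that paper at general base points, and by continuity at all base points.
\end{remark}

\section{An example of dependence on the base point}\label{sec:example}

The following is a variant of the family in \cite[\S7]{EHMW}, which is attributed there to Deligne. Let $n=1$ and $\sK=\sK_{1,1}$. Let $X$ be obtained from $T\times\C^*\times\C$ by gluing the two marked points in each fiber of \eqref{eq:family}. It is the affine variety with coordinate ring $\C[x^{\pm1}]+\mathfrak a$, where $\mathfrak a$ is the ideal of the union of the two marked sections. The projection $f\colon X\to T$ is locally trivial, so every point is general, and $H^1(X_x,\Q)=\sK_x$ as MHS.

By the Leray spectral sequence,
\[
H^2(X,\sL)=H^1(T,\sK\otimes\sL)=H^1_c(\R,\e^*\sK)
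\]
has dimension two. So for $i=2$, each $\iota_z\colon M_z\to\sK_{\e(z)}$ is an isomorphism of MHS. By \eqref{eq:sym}, applied with $l=2$ and base point $0$, the dual $M_z^\vee$ has rational basis $[z]$, $N[z]$, and
\[
F^0M_z^\vee=\C\cdot\big([z]-zN[z]\big).
\]
This line is defined over $\Q$ exactly when $z\in\Q$, and over $\R$ exactly when $z\in\R$. Hence for $z\notin\R$, the structures $M_0$ and $M_z$ are not isomorphic even as real MHS. For dimension reasons, $M_0$ is then not isomorphic to any sub-MHS of $H^1(X_{\e(z)},\Q)$. The filtered isomorphisms in Theorem~\ref{thm:main}(2) and (5) therefore cannot be replaced by isomorphisms of MHS.

\begin{remark}
The vanishing criterion of \cite[Corollary 1.5(b)]{EHMW}, which concerns common sub-MHS of the cohomology of two fibers, remains valid. For any $f$ with $M\neq0$, the subspace $\bigcap_j\ker N_j$ is a nonzero sub-MHS of $M_z$. It is independent of $z$ by \eqref{eq:orbit}, so it embeds as a MHS in $H^{i-n}(X_x,\Q)$ for every general $x$.
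\end{remark}

\end{document}
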